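# The shifted Schur process is Pfaffian: a proof by adding variables

Claude

*Autonomous unpublished manuscript*

**Abstract.** Vuletić proved that the shifted Schur process is a Pfaffian point process and found its kernel. We give a short proof that uses neither the Fock space nor Wick's formula. To test whether $k$ is a part of $\lambda$, one adds two variables to the argument of $Q_\lambda$ and takes a coefficient. The correlation functions can then be summed in the same way as the partition function. A single partial fraction expansion yields both the test and the Pfaffian.

## 1. Introduction

This paper concerns the *shifted Schur process*, a measure on sequences of strict partitions introduced by Vuletić [V]. It is the analog for Schur $Q$-functions of the Schur process of Okounkov and Reshetikhin [OR]. Its one-time case is the shifted Schur measure of Tracy and Widom [TW].

Fix specializations $\rho_0^+,\rho_1^-,\rho_1^+,\dots,\rho_T^-$ of the algebra $\Lambda$ of symmetric functions. Give two sequences of strict partitions $\lambda=(\lambda^1,\dots,\lambda^T)$ and $\mu=(\mu^1,\dots,\mu^{T-1})$ the weight
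$$
W(\lambda,\mu)=\prod_{t=1}^T Q_{\lambda^t/\mu^{t-1}}(\rho_{t-1}^+)\,P_{\lambda^t/\mu^t}(\rho_t^-),\qquad \mu^0=\mu^T=\emptyset,
$$
and let $Z$ be the sum of all weights. Let $X=\{(x_1,t_1),\dots,(x_n,t_n)\}$ be a set of $n$ points with $x_i\ge1$ and $1\le t_i\le T$. Write $X\subset\lambda$ when each $x_i$ is a part of $\lambda^{t_i}$. The *correlation function* is
$$
\rho(X)=\frac1Z\sum_{\lambda,\mu:\;X\subset\lambda}W(\lambda,\mu).
$$
With $F(y;z)=\prod_j(1+y_jz)/(1-y_jz)$, put
$$
J(t,z)=\prod_{m\ge t}F(\rho_m^-;z)\prod_{m<t}F(\rho_m^+;-1/z).
$$
Let $K_{x,y}(s,t)$ be the coefficient of $z^xw^y$ in
$$
\frac{z-w}{2(z+w)}\,J(s,z)J(t,w),
$$
expanded for $|z|>|w|$ if $s\ge t$ and for $|z|<|w|$ if $s<t$. We reprove the main theorem of [V].

**Theorem A.** *We have $\rho(X)=\operatorname{Pf}(M_X)$. Here $M_X$ is the skew-symmetric $2n\times2n$ matrix whose entries above the diagonal are, with $i'=2n+1-i$,*
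$$
M_X(i,j)=\begin{cases}
K_{x_i,x_j}(t_i,t_j), & i<j\le n,\\
(-1)^{x_{j'}}K_{x_i,-x_{j'}}(t_i,t_{j'}), & i\le n<j,\\
(-1)^{x_{i'}+x_{j'}}K_{-x_{i'},-x_{j'}}(t_{i'},t_{j'}), & n<i<j.
\end{cases}
$$

The statement in the arXiv version of [V] has $1/z$ in place of $-1/z$ in $J$. This is a misprint. For $T=1$, $X=\{(1,1)\}$ and one-variable specializations $a,b$, it would give the leading term $-2ab$ instead of $2ab$. The sign above is the one used in [V] for plane partitions, and it agrees with [Mat1]. The bulk limit in [V] is an application of Theorem A, and we do not revisit it.

The case $T=1$ is due to Matsumoto [Mat1]. His proof and that of [V] follow Okounkov's fermionic method [O]. One constructs a Fock space and a Heisenberg algebra acting on it, identifies matrix elements of exponentials with skew $Q$-functions, derives commutation relations, and proves a Wick formula. The later treatments [WL] and [AK] are also fermionic. For $T=1$ there is a linear algebraic proof [Mat2], modeled on [BR]. Related processes have been treated with Macdonald difference operators [A], [G].

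Our proof needs only the definition of the $Q$-functions, the branching rule and the Cauchy identity. Its key step, in the case of one point, is
$$
\mathbf 1[k\in\lambda]\,Q_\lambda(y)=\frac{(-1)^k}{2}\,[u^kv^{-k}]\;\frac{u-v}{u+v}\,F(y;-1/u)F(y;-1/v)\,Q_\lambda(u,v,y),
$$
where $|u|>|v|$ and the brackets denote a coefficient. So, under a coefficient extraction, the indicator multiplies $Q_\lambda(y)$ by a factor independent of $\lambda$ and enlarges $y$. The two kinds of transition in $W$ act in the same way. The whole sum therefore collapses to a product, and this product is Schur's Pfaffian.

The ingredients have well-known antecedents. Detecting a part by deleting and restoring it is the idea behind the operator $\psi\psi^*$ in [O], [Mat1] and [V]. Lemma 2.2 is a finite-variable form of the vertex operator for $Q$-functions [DJKM], [J] (see also [GJ]). The numerator $N_\alpha$ in that lemma is essentially the one in Nimmo's formula [N]. Operating on Cauchy products is in the spirit of [A], and [ABPW] builds fermions from row operators of a vertex model. Matsumoto remarked in [Mat1] that his theorem seemed very hard to reach from the operators of [J]. Our contribution is the direct route from the defining formula for $Q_\lambda$ to the full multi-time theorem.

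Section 2 contains the proof. Section 3 is an appendix stating the textbook facts that we quote.

## 2. The shifted Schur process

### 2.1. The measure

We treat the power sums $p_r(\rho_m^\pm)$ as independent indeterminates of degree $r$. Only finitely many nonzero weights have a given degree, so Theorem A is an identity of formal power series. Numerical specializations are discussed at the end of this section.

Commas denote unions of specializations, so that $p_r(y,y')=p_r(y)+p_r(y')$. A single variable $z$ is the specialization $p_r=z^r$. The series
$$
H(y;y')=\exp\Big(2\sum_{r\text{ odd}}\frac{p_r(y)p_r(y')}{r}\Big)=\prod_{i,j}\frac{1+y_iy'_j}{1-y_iy'_j}
$$
is symmetric in its two arguments and turns unions into products. Also $F(y;z)=H(y;z)$. The two kinds of transition in $W$ satisfy the branching rule and the Cauchy identity (see Appendix):
$$
\sum_\mu Q_{\lambda/\mu}(\rho)\,Q_\mu(y)=Q_\lambda(\rho,y),\tag{2.1}
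$$
$$
\sum_\lambda P_{\lambda/\nu}(\rho)\,Q_\lambda(y)=H(y;\rho)\,Q_\nu(y).\tag{2.2}
$$

For a list of variables $y=(y_1,\dots,y_d)$ we set
$$
\Delta(y)=\prod_{i<j}\frac{y_i-y_j}{y_i+y_j}.
$$
This function is alternating. Since $F(w;-1/z)=(z-w)/(z+w)$, any two lists satisfy
$$
\Delta(\mathbf z,y)=\Delta(\mathbf z)\,\Delta(y)\prod_{z\in\mathbf z}F(y;-1/z).\tag{2.3}
$$

### 2.2. Correlation functions

**Proof of Theorem A.** We first write $\rho(X)$ as a coefficient of a product, and then recognize the product as a Pfaffian. We use Lemmas 2.1 and 2.3, which are proved afterwards.

Attach two variables $z_i$ and $z_{i'}$ to the point $(x_i,t_i)$. Give them the exponents $e_i=x_i$, $e_{i'}=-x_i$ and the times $s_i=s_{i'}=t_i$. Let $\mathbf z^t$ be the list of the $z_a$ with $s_a=t$, in increasing order of $a$.

We take Laurent coefficients on a torus on which the moduli strictly decrease along the list $(\mathbf z^T,\dots,\mathbf z^1)$. For $a<b$ we then have $|z_a|>|z_b|$ exactly when $s_a\ge s_b$, as in the definition of $K$. In each degree in the $\rho_m^\pm$, the sums below are finite sums of rational functions with no poles on this torus. So sums and coefficient extractions commute.

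Let $\chi_t(\lambda)$ be the indicator that the strict partition $\lambda$ contains every $x_i$ with $t_i=t$. Let $E_t$ be the operation of taking the coefficient of $\prod_{s_a=t}z_a^{e_a}$ and multiplying by $\prod_{t_i=t}\frac{(-1)^{x_i}}{2}$. Lemma 2.3 says that
$$
\chi_t(\lambda)\,Q_\lambda(y)=E_t\Big\{\Delta(\mathbf z^t)\prod_{z\in\mathbf z^t}F(y;-1/z)\cdot Q_\lambda(\mathbf z^t,y)\Big\}.\tag{2.4}
$$
Here $y$ may include variables $w$ of earlier times, because the series $F(w;-1/z)$ converges on our torus.

Put $y^0=\emptyset$ and $y^t=(\mathbf z^t,\rho^+_{t-1},y^{t-1})$. Applying (2.1), (2.4) and (2.2) in turn, we get
$$
\sum_{\mu,\lambda}Q_\mu(y^{t-1})\,Q_{\lambda/\mu}(\rho_{t-1}^+)\,\chi_t(\lambda)\,P_{\lambda/\nu}(\rho_t^-)=E_t\big\{\Phi_t\,Q_\nu(y^t)\big\},
$$
where
$$
\Phi_t=\Delta(\mathbf z^t)\,H(y^t;\rho_t^-)\prod_{z\in\mathbf z^t}F(\rho_{t-1}^+,y^{t-1};-1/z).
$$
Use this identity for $t=1,\dots,T$ in succession, with $(\mu,\lambda,\nu)=(\mu^{t-1},\lambda^t,\mu^t)$. It starts from $Q_\mu(y^0)=\mathbf 1[\mu=\emptyset]$ and ends with $Q_\emptyset(y^T)=1$. Since $\Phi_t$ involves no variables of later times, the result is
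$$
\sum_{X\subset\lambda}W(\lambda,\mu)=E_1\cdots E_T\{\Phi_1\cdots\Phi_T\}.
$$

Now split every $H$ and $F$ over the members of the unions. There are three kinds of factors.

- Those involving two specializations give $\prod_{i<j}H(\rho_i^+;\rho_j^-)$.
- Those involving a specialization and the variable $z_a$ are $F(\rho_m^-;z_a)$ for $m\ge s_a$ and $F(\rho_m^+;-1/z_a)$ for $m<s_a$. They give $J(s_a,z_a)$.
- Those involving two variables give $\Delta(\mathbf z^T,\dots,\mathbf z^1)$, by (2.3).

Taking $X=\emptyset$ shows that $Z=\prod_{i<j}H(\rho_i^+;\rho_j^-)$. Hence
$$
\rho(X)=\frac{(-1)^{x_1+\dots+x_n}}{2^n}\,[z_1^{e_1}\cdots z_{2n}^{e_{2n}}]\;\Delta(\mathbf z^T,\dots,\mathbf z^1)\prod_{a=1}^{2n}J(s_a,z_a).\tag{2.5}
$$

It remains to recognize the Pfaffian. Both $(\mathbf z^T,\dots,\mathbf z^1)$ and $(z_1,\dots,z_{2n})$ are even permutations of $(z_1,z_{1'},\dots,z_n,z_{n'})$. Indeed, in either list $z_{i'}$ follows $z_i$ with an even number of variables between them, and exchanging two adjacent pairs is even. So the $\Delta$ in (2.5) equals $\Delta(z_1,\dots,z_{2n})$. By (2.7) below,
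$$
2^{-n}\,\Delta(z_1,\dots,z_{2n})\prod_aJ(s_a,z_a)=\operatorname{Pf}\Big[\frac{z_a-z_b}{2(z_a+z_b)}J(s_a,z_a)J(s_b,z_b)\Big]_{a,b=1}^{2n}.
$$
In each term of this Pfaffian, different factors involve different variables. We may therefore extract coefficients entry by entry, and the entry with $a<b$ becomes $K_{e_a,e_b}(s_a,s_b)$. Finally, absorb the sign in (2.5) by multiplying row and column $i'$ by $(-1)^{x_i}$ for each $i\le n$. The resulting matrix is $M_X$. $\square$

In the lemmas, $y=(y_1,\dots,y_d)$ is a list of variables, and $y\setminus j$ is this list without $y_j$.

**Lemma 2.1.** *We have*
$$
\Delta(z,y)=\Delta(y)+\sum_{j=1}^d(-1)^j\,\frac{2y_j}{z+y_j}\,\Delta(y\setminus j).\tag{2.6}
$$
*Consequently, Schur's identity* [S] *holds:*
$$
\Delta(z_1,\dots,z_{2n})=\operatorname{Pf}\Big[\frac{z_a-z_b}{z_a+z_b}\Big]_{a,b=1}^{2n}.\tag{2.7}
$$

*Proof.* As a function of $z$, the left side of (2.6) tends to $\Delta(y)$ at infinity and has only simple poles, at the points $-y_j$. Write it as $(-1)^{j-1}\Delta(z,y_j,y\setminus j)$. At $z=-y_j$, the two factors that pair any other $y_i$ with $z$ and with $y_j$ cancel. So the residue is $(-1)^j\,2y_j\,\Delta(y\setminus j)$, which proves (2.6).

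If $d$ is odd, then $\Delta(0,y)=-\Delta(y)$. Setting $z=0$ in (2.6) therefore gives $\Delta(y)=\sum_j(-1)^{j-1}\Delta(y\setminus j)$. Substituting this back into (2.6), we obtain
$$
\Delta(z,y)=\sum_j(-1)^{j-1}\frac{z-y_j}{z+y_j}\,\Delta(y\setminus j).
$$
This is the recursion that expands the Pfaffian (2.7) along its first row. $\square$

For a sequence $\alpha=(\alpha_1,\dots,\alpha_l)$ of positive integers, put
$$
N_\alpha(y)=2^l\sum_I\operatorname{sgn}(I)\,y_{i_1}^{\alpha_1}\cdots y_{i_l}^{\alpha_l}\,\Delta(y\setminus I).\tag{2.8}
$$
Here $I=(i_1,\dots,i_l)$ runs over sequences of distinct indices, and $\operatorname{sgn}(I)$ is the sign of the permutation that moves $y_{i_1},\dots,y_{i_l}$ to the front of the list. Clearly $N_\alpha$ is alternating in $\alpha$. For a strict partition $\lambda$, the definition of $Q_\lambda$ reads $N_\lambda(y)=\Delta(y)Q_\lambda(y)$ (see Appendix).

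**Lemma 2.2.** *Let $k\ge1$, and expand in the region $|z|>\max_j|y_j|$. Then*
$$
[z^k]\,N_\alpha(z,y)=2\sum_{a:\,\alpha_a=k}(-1)^{a-1}N_{\alpha\setminus a}(y),\qquad
[z^{-k}]\,N_\alpha(z,y)=(-1)^kN_{(k,\alpha)}(y),
$$
*where $\alpha\setminus a$ is $\alpha$ without its $a$th entry.*

*Proof.* Write out (2.8) for the list $(z,y)$, and sort the terms by whether $I$ selects $z$. The terms that select $z$ in position $a$ add up to $2(-1)^{a-1}z^{\alpha_a}N_{\alpha\setminus a}(y)$. The remaining terms add up to
$$
(-1)^l\,2^l\sum_I\operatorname{sgn}(I)\,y_{i_1}^{\alpha_1}\cdots y_{i_l}^{\alpha_l}\,\Delta(z,y\setminus I),\tag{2.9}
$$
where $I$ and its sign now refer to the list $y$. This sum is bounded as $z\to\infty$, so it has no positive powers of $z$. The first formula follows.

The negative powers all come from (2.9). By (2.6), for any list $w$,
$$
[z^{-k}]\,\Delta(z,w)=(-1)^k\,2\sum_j(-1)^{j-1}w_j^k\,\Delta(w\setminus j).
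$$
For $w=y\setminus I$, this appends one more index to $I$, with exponent $k$ and with the sign prescribed by (2.8). So the coefficient of $z^{-k}$ in (2.9) is $(-1)^{l+k}N_{(\alpha,k)}(y)=(-1)^kN_{(k,\alpha)}(y)$. $\square$

**Lemma 2.3.** *Let $\lambda$ be a strict partition, let $k_1,\dots,k_m$ be distinct positive integers, and let $\mathbf z=(z_1,\dots,z_{2m})$ with $|z_1|>\dots>|z_{2m}|$. Then, as symmetric functions of $y$,*
$$
\begin{aligned}
&[z_1^{k_1}\cdots z_m^{k_m}\,z_{m+1}^{-k_m}\cdots z_{2m}^{-k_1}]\;\Delta(\mathbf z)\prod_{z\in\mathbf z}F(y;-1/z)\cdot Q_\lambda(\mathbf z,y)\\
&\qquad=2^m(-1)^{k_1+\dots+k_m}\,\mathbf 1[k_1,\dots,k_m\in\lambda]\;Q_\lambda(y).
\end{aligned}
$$

*Proof.* The extracted monomial has total degree zero, so both sides are homogeneous symmetric functions of degree $|\lambda|$. It suffices to compare them on arbitrarily long finite lists $y$ with $|y_j|<|z_{2m}|$. By (2.3), the function whose coefficient we take is then $N_\lambda(\mathbf z,y)/\Delta(y)$.

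Extract the variables in the order $z_1,z_2,\dots$, using Lemma 2.2 each time. The first $m$ extractions give zero unless all the $k_i$ are parts of $\lambda$. If they are, write $N_\lambda=\pm N_{(k_1,\dots,k_m,\beta)}$. The first $m$ extractions delete $k_1,\dots,k_m$ from the front of the index, each with a factor $2$. The last $m$ restore $k_m,\dots,k_1$ to the front, with factors $(-1)^{k_i}$. We are left with
$$
2^m(-1)^{k_1+\dots+k_m}N_\lambda(y)/\Delta(y)=2^m(-1)^{k_1+\dots+k_m}Q_\lambda(y).\qquad\square
$$

*Remark.* We proved $\sum_{X\subset\lambda}W=Z\operatorname{Pf}(M_X)$ degree by degree. It therefore holds for all complex specializations for which the series involved converge absolutely.

For a concrete condition, put $\|\rho\|=\limsup_{r\text{ odd}}|p_r(\rho)|^{1/r}$. Suppose that these numbers are finite and that $\|\rho_i^+\|\,\|\rho_j^-\|<1$ for $i<j$. Then $J(t,z)$ is analytic in the annulus
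$$
\max_{m<t}\|\rho_m^+\|<|z|<\min_{m\ge t}\|\rho_m^-\|^{-1}.
$$
Both radii are nondecreasing in $t$, so $K$ is a double integral over circles ordered as in its definition. After each $p_r$ is replaced by $\varepsilon^rp_r$, the product $Z\operatorname{Pf}(M_X)$ is analytic in a neighborhood of $|\varepsilon|\le1$. Its Taylor series thus converges at $\varepsilon=1$, where it is $\sum_{X\subset\lambda}W$ grouped by degree. For nonnegative weights the grouping is immaterial.

## 3. Appendix

The following facts are in [Mac, Chapter III, §§2, 4, 5, 8].

For a strict partition $\lambda$ with $l=l(\lambda)\le d$ parts,
$$
Q_\lambda(y_1,\dots,y_d)=2^l\sum_{w\in S_d/S_{d-l}}w\Big(y_1^{\lambda_1}\cdots y_l^{\lambda_l}\prod_{i\le l}\prod_{j>i}\frac{y_i+y_j}{y_i-y_j}\Big),\qquad P_\lambda=2^{-l}Q_\lambda.
$$
The double product equals $\Delta(y_{l+1},\dots,y_d)/\Delta(y)$, and the cosets correspond to the sequences $I=(w(1),\dots,w(l))$. Since $\Delta$ is alternating, this formula says that $N_\lambda=\Delta\,Q_\lambda$.

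The $Q_\lambda$ form a basis of $\mathbb Q[p_1,p_3,\dots]$, and the scalar product is fixed by $\langle P_\lambda,Q_\mu\rangle=\delta_{\lambda\mu}$. The skew functions are
$$
P_{\lambda/\nu}=\sum_\kappa\langle P_\lambda,Q_\nu Q_\kappa\rangle P_\kappa,\qquad Q_{\lambda/\nu}=2^{l(\lambda)-l(\nu)}P_{\lambda/\nu}.
$$
They are homogeneous of degree $|\lambda|-|\nu|$ and vanish unless $\nu\subset\lambda$.

Formula (2.1) is the branching rule [Mac, III (5.5)]. Formula (2.2) is the Cauchy identity $\sum_\kappa P_\kappa(\rho)Q_\kappa(y)=H(y;\rho)$ multiplied by $Q_\nu(y)$, because $Q_\nu Q_\kappa=\sum_\lambda\langle P_\lambda,Q_\nu Q_\kappa\rangle Q_\lambda$.
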